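\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{One-dimension quasilinear wave equations with\\ null conditions and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zha proved small data global existence for one-dimension systems of $n$ quasilinear wave equations with null conditions and symmetric coefficient matrices. We remove the symmetry assumption. If the coefficients are analytic and the characteristic speeds are merely real, then small data of Gevrey order $1<s\le n/(n-1)$ give global, asymptotically free solutions, provided that they decay like $|x|^{-s}$ (slightly faster at the endpoint). The range of $s$ is optimal for every $n\ge2$, and the rate $|x|^{-s}$ is optimal for $n\ge5$. For analytic data no hyperbolicity is needed. In Sobolev spaces, Zha's theorem extends to all smoothly symmetrizable systems and all exponents above $5/2$, but it fails for uniformly diagonalizable systems.\\
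\emph{keywords}: Quasilinear wave equations; null conditions; weak hyperbolicity; Gevrey classes; global existence.\\
\emph{2020 MSC}: 35L05; 35L72.
\end{abstract}

\section{Introduction and main results}
In \cite{Zha}, Zha showed that one-dimension systems of quasilinear wave equations with null conditions and symmetric coefficients have global, asymptotically free solutions when the data are small in a weighted $H^3\times H^2$ norm. The semilinear case had been treated by Luli, Yang and Yu \cite{LYY}. In this paper we ask what remains of Zha's theorem when the coefficients are not symmetric.

In three and two space dimensions, the theorems of Klainerman \cite{Kl}, Christodoulou \cite{Ch} and Alinhac \cite{Al} combine the null condition with dispersion. On the line there is no dispersion, and the null condition acts by allowing only waves of opposite directions to interact. This mechanism also gives the stability of large traveling waves; see Cha and Shao \cite{CS} for symmetric systems and Abbrescia and Wong \cite{AW} for scalar equations. For strictly hyperbolic systems there is the theory of Li, Zhou and Kong \cite{LZK}. In a system of $n$ wave equations, however, both speeds have multiplicity $n$ at the origin, and they can split, cross, form Jordan blocks or become complex. For real speeds of variable multiplicity, the linear theory in Gevrey classes is due to Bronshtein \cite{Br2} (see also \cite{Ka1,CNR}), and local solutions of nonlinear systems were obtained by Kajitani \cite{Ka2}. We know of no global result under the null condition in this generality.

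We use the notation
\[
\xi=\frac{t+x}2,\quad \eta=\frac{t-x}2,\qquad \partial_\xi=\partial_t+\partial_x,\quad \partial_\eta=\partial_t-\partial_x .
\]
For $u=u(t,x)\in\R^n$ put $p=u_\xi$, $q=u_\eta$ and $U=(u,p,q)$. We study the Cauchy problem
\begin{gather}
u_{\xi\eta}=A_1(U)u_{\xi\eta}+A_2(U)u_{\xi\xi}+A_3(U)u_{\eta\eta}+F(U),\qquad t\ge0,\label{eq}\\
t=0:\quad u=u_0,\quad u_t=u_1,\label{data}
\end{gather}
with smooth real coefficients $A_i\in\R^{n\times n}$, $F\in\R^n$. The \emph{null condition} of \cite{Zha} requires that, near $U=0$,
\begin{equation}\label{null}
A_1=O(|U|),\quad A_2=O(|q|),\quad A_3=O(|p|),\quad F=O(|p||q|).
\end{equation}
Since $u_{\xi\xi}=u_{\xi\eta}+2p_x$ and $u_{\eta\eta}=u_{\xi\eta}-2q_x$, for small $U$ the system is equivalent to
\begin{equation}\label{red}
u_{\xi\eta}=a(U)p_x+b(U)q_x+f(U),
\end{equation}
where $(a,b,f)=(I-A_1-A_2-A_3)^{-1}(2A_2,-2A_3,F)$. Thus $a=O(|q|)$, $b=O(|p|)$, $f=O(|p||q|)$, and
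\begin{equation}\label{first}
\partial_t\binom pq=\cA(U)\,\partial_x\binom pq+\binom ff,\qquad
\cA=\begin{pmatrix}I+a&b\\ a&-I+b\end{pmatrix}.
\end{equation}
The eigenvalues of $\cA$ are the roots of
\begin{equation}\label{char}
\det\big((\lambda^2-1)(I-A_1)-(\lambda+1)^2A_2-(\lambda-1)^2A_3\big).
\end{equation}
We call \eqref{eq} \emph{hyperbolic} if these roots are real for all small $U$. We call it \emph{symmetrizable} if, near $U=0$, there is a smooth positive definite symmetric matrix $\Sigma(U)$ such that $\Sigma\cA$ is symmetric. If the $A_i$ are symmetric, the system is symmetrizable: in the variables $(u_t,u_x)$ a symmetrizer is $\diag(I-A_1-A_2-A_3,\,I-A_1+A_2+A_3)$.

A \emph{weight} is a positive, integrable, Lipschitz function $h$ on $\R$ with $|h'|\le h$. We write $h\in L^{1/s,\infty}$ if $|\{h>\nu\}|\le C\nu^{-1/s}$ for all $\nu>0$. The data will satisfy, for all $x\in\R$, one of the conditions
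\begin{align}
&|u_0(x)|\le\eps,\qquad \|(u_0',u_1)\|_{H^{\gamma-1}(x-1,x+1)}\le\eps h(x),\label{sob}\\
&|u_0(x)|\le\eps,\qquad |\partial_x^m(u_0',u_1)(x)|\le\eps L^m m!^s\,h(x)\quad(m\ge0).\label{gev}
\end{align}
A classical solution is a $C^2$ solution. As in \cite{Zha}, $u$ is \emph{asymptotically free in the energy sense} if some finite energy solution of $v_{\xi\eta}=0$ satisfies $\|u_\xi-v_\xi\|_{L^2_x}+\|u_\eta-v_\eta\|_{L^2_x}\to0$ as $t\to+\infty$.

\begin{thm}\label{main}
Let \eqref{eq} satisfy the null condition, let $h$ be a weight and let $L>0$. Suppose that one of the following holds.
\begin{itemize}
\item[\rm(a)] The system is symmetrizable, and $5/2<\gamma\le3$.
\item[\rm(b)] The system is hyperbolic, its coefficients are real analytic, $n\ge2$, and
\[
1<s<\tfrac n{n-1},\ \ h\in L^{1/s,\infty},\qquad\text{or}\qquad s=\tfrac n{n-1},\ \ h\in L^{1/s}.
\]
\item[\rm(c)] The coefficients are real analytic, and $s=1$.
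\end{itemize}
Then there are $\eps_0,C>0$ with the following property. If $0<\eps\le\eps_0$ and the data satisfy \eqref{sob} in case {\rm(a)}, or \eqref{gev} in cases {\rm(b), (c)}, then \eqref{eq}--\eqref{data} has a global classical solution with
\begin{equation}\label{bound}
|u|+\frac{|u_\xi|}{h(x+t)}+\frac{|u_\eta|}{h(x-t)}\le C\eps,\qquad |u_{\xi\eta}|\le C\eps^2h(x+t)h(x-t).
\end{equation}
This solution is asymptotically free in the energy sense. In case {\rm(a)} it is the only classical solution. In cases {\rm(b), (c)} it is smooth, it satisfies
\begin{equation}\label{gbound}
\frac{|\partial_x^mu_\xi|}{h(x+t)}+\frac{|\partial_x^mu_\eta|}{h(x-t)}\le C\eps(4L)^mm!^s\qquad(m\ge0),
\end{equation}
and it is the only smooth solution satisfying \eqref{bound} and \eqref{gbound}.
\end{thm}

The second theorem shows that the hyperbolicity, the bound on $s$ and the decay in (b) are all needed.

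\begin{thm}\label{sharp}
There are systems \eqref{eq} with real analytic coefficients, satisfying the null condition, with the following properties. In each statement $\eps,L>0$ are arbitrary.
\begin{itemize}
\item[\rm(i)] For each $n\ge2$ there is a system such that, for every $s>1$ and every weight $h$, some compactly supported data satisfying \eqref{gev} admit no classical solution in any neighborhood of the origin in $\{t\ge0\}$.
\item[\rm(ii)] For each $n\ge2$ there is a hyperbolic system for which the same holds for every $s>n/(n-1)$.
\item[\rm(iii)] For each $n\ge5$ there is a hyperbolic system, with $\cA(U)$ uniformly diagonalizable near $U=0$, such that the following holds. Let $s>1$, and let $h$ be an even weight, nonincreasing on $[0,\infty)$, with $\sup_{x>0}x^sh(x)=\infty$. Then some compactly supported data satisfying \eqref{gev} admit no global classical solution.
\end{itemize}
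\end{thm}

\begin{rem}\rm
Case (a) with symmetric $A_i$, $\gamma=3$ and $h=\langle x\rangle^{-1-\delta}$ contains \cite[Theorem 1.1]{Zha}. For $\gamma=5/2$ the datum $u_0$ need not be $C^2$. Integrability of $h$ is needed already for Nirenberg's example $u_{\xi\eta}=u_\xi u_\eta$, where $u_0=0$ gives $e^{-u}=1-\frac12\int_{x-t}^{x+t}u_1$.
\end{rem}

\begin{rem}\rm
For an even weight which is nonincreasing on $[0,\infty)$, the condition $h\in L^{1/s,\infty}$ means $h\le C\langle x\rangle^{-s}$. So for $n\ge5$ and $1<s<n/(n-1)$, small data \eqref{gev} with such a weight give global solutions for all systems as in (b) \emph{if and only if} $h\le C\langle x\rangle^{-s}$. Taking $h=(r+|x|)^{-r}$ and $s>r>1$ in (iii), we also see that Zha's theorem is false for uniformly diagonalizable systems, whatever finite number of derivatives and whatever polynomial weight one uses.
\end{rem}

\begin{rem}\rm
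We do not decide whether the decay condition in (b) is optimal for $n\le4$, or whether $L^{1/s}$ can be replaced by $L^{1/s,\infty}$ at the endpoint.
\end{rem}

Case (b) is the main part of Theorem \ref{main}. There is no energy estimate in this case. A wave of frequency $k$ which crosses an opposite wave of size $h$ may grow exponentially, and our estimates allow the rate $\min\{kh,(kh)^{1-1/n}\}$. The hypothesis on $h$ says that the integral of this rate is $O(k^{1/s})$, which is the loss that Gevrey data can afford. We build this integral into the Gevrey norm, separately for each order of differentiation.

Several ingredients come from earlier work. The splitting into two families of waves is a block form of John's decomposition \cite{Jo}. Our exponential weights are related to Alinhac's ghost weight \cite{Al}, which is used in \cite{Zha}, and to the integrable loss of analytic radius in Chemin \cite{Che}. The Lipschitz continuity of the roots and the use of the factors of the characteristic polynomial go back to Bronshtein \cite{Br1,Br2}; see also Nishitani \cite{Ni}. Our use of the Cayley--Hamilton theorem is a variant of the reduction of D'Ancona and Spagnolo \cite{DS}.

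Section \ref{pre} collects the norms and tools. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{pf1} and \ref{pf2}.

\section{Preliminaries}\label{pre}
Write $h_\pm=h(x\pm t)$, and note that $h(x+y)\le e^{|y|}h(x)$. We may replace $(h,\eps)$ by $(\kappa h,\eps/\kappa)$ for a small constant $\kappa$, so we assume that $h\le1$ and $\int h\le\log2$. Case (c) is treated directly in Section \ref{ge}. Until then we consider cases (a) and (b).

We first define a local norm $[\phi]=[\phi](t,x)$. In case (a), let
\[
[\phi](t,x)=\|\phi(t,\cdot)\|_{H^{\gamma-2}(x-1,x+1)} .
\]
In case (b), put $\varrho=1-1/n$, so that $s\varrho\le1$ and $s\le2$, and let
\[
k_m=(m+1)^s,\qquad \mu_m=(m+1)h+\min\{k_mh,(k_mh)^\varrho\}\le2(m+1).
\]
The hypothesis on $h$ gives $\int\mu_m\le C_h(m+1)$. Indeed, if $s\varrho=1$, the minimum is at most $(m+1)h^{1/s}$. If $s\varrho<1$, we use $|\{k_mh>\nu\}|\le C(m+1)\nu^{-1/s}$ and
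\[
\int_0^1\nu^{-1/s}d\nu+\int_1^\infty\nu^{\varrho-1-1/s}d\nu<\infty .
\]
Replacing $h$ by $\kappa h$ multiplies $\mu_m$ by at most $\kappa^\varrho$. So for any given $K\ge1$ we can arrange that
\begin{equation}\label{norm}
\exp\Big(K\int_\R\mu_m\Big)\le2^{(s-1)(m+1)/2}\qquad(m\ge0).
\end{equation}
We then define
\begin{equation}\label{M}
M_m(t,x)=(2L)^mm!^s\exp\Big(K\int_{x-t}^{x+t}\mu_m\Big),\qquad
[\phi]=\sup_{m\ge0}\frac{|\partial_x^m\phi|}{M_m}.
\end{equation}
The constant $K$ is fixed at the end of the proof of Lemma \ref{trans}. Up to that point, the constants $C$ do not depend on $K$ or $h$, as long as the normalizations above hold. They never depend on $m$ or on the time interval.

\begin{Lemma}\label{weights}
In case {\rm(b)} we have $(2L)^mm!^s\le M_m\le2(4L)^mm!^s$, and
\begin{gather}
C^{-1}k_mM_m\le M_{m+1}\le Ck_mM_m,\label{ratio}\\
\sum_{j\le l\le m-j}\binom mlM_lM_{m-l}\le C(m+1)^{j(1-s)}M_m\qquad(j=0,n).\label{conv}
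\end{gather}
\end{Lemma}
\begin{proof}
The first claim follows from \eqref{norm}. So does \eqref{ratio}, because
\[
0\le\mu_{m+1}-\mu_m\le(k_{m+1}/k_m-1)\mu_m\le3\mu_m/(m+1).
\]
For \eqref{conv} it suffices to consider $l\le m/2$. Since $\mu_{m-l}\le\mu_m$,
\[
\binom ml\frac{M_lM_{m-l}}{M_m}\le\binom ml^{1-s}2^{(s-1)(l+1)/2}.
\]
For $\max\{j,1\}\le l\le m/2$ we have $\binom ml\ge(m/l)^l\ge(m/l)^j2^{l-j}$. Summing over $l$ gives \eqref{conv}.
\end{proof}

In both cases, therefore, $|\phi|\le C[\phi]$ and $[\phi\psi]\le C[\phi][\psi]$. For a set $\Omega\subset\{t\ge0\}$ put
\begin{gather*}
\|u\|_\Omega=\sup_\Omega\Big([u]+\frac{[p]+[p_x]}{h_+}+\frac{[q]+[q_x]}{h_-}+\frac{[u_{\xi\eta}]}{h_+h_-}\Big),\\
\|\Phi\|^*_\Omega=\sup_\Omega\frac{[\Phi]+[\Phi_x]}{h_+h_-}.
\end{gather*}
Let $S_T=[0,T]\times\R$. Below, $\bar u$ is a smooth function on $S_T$, $\bar U=(\bar u,\bar p,\bar q)=(\bar u,\bar u_\xi,\bar u_\eta)$, and
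\begin{equation}\label{bg}
\|\bar u\|_{S_T}\le\theta,\qquad\theta\text{ sufficiently small}.
\end{equation}

\begin{Lemma}\label{coef}
Let $g(U)$ be smooth near $0$, and analytic in case {\rm(b)}. Put $\bar g=g(\bar U)$. Then
\[
[\bar g]\le C,\qquad[\partial_\xi\bar g]\le C\theta h_+,\qquad[\partial_\eta\bar g]\le C\theta h_- .
\]
If $g$ is $O(|q|)$, $O(|p|)$ or $O(|p||q|)$, then $[\bar g]+[\nabla_{t,x}\bar g]$ is bounded by $C\theta h_-$, $C\theta h_+$ or $C\theta^2h_+h_-$, respectively.
\end{Lemma}
\begin{proof}
We have $\bar U_\eta=(\bar q,\bar u_{\xi\eta},\bar u_{\xi\eta}-2\bar q_x)$ and $\bar q_\xi=\bar u_{\xi\eta}$. Hence $[\bar U_\eta]+[\nabla\bar q]\le C\theta h_-$, and likewise $[\bar U_\xi]+[\nabla\bar p]\le C\theta h_+$. The bound $[\bar g]\le C$ holds in case (a) because $\bar g$ is bounded and Lipschitz, and in case (b) by summing the Taylor series of $g$. The rest follows from the chain rule and the product estimate, after writing $g=\sum q_jg_j$, $\sum p_ig_i$ or $\sum p_iq_jg_{ij}$ in the last three situations.
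\end{proof}

\begin{Lemma}\label{block}
Near $U=0$ there is a smooth invertible matrix $R(U)=(R_{ij})_{i,j=1,2}$, with $n\times n$ blocks, such that
\[
\cA R=R\,\diag(I+\alpha,-I+\beta).
\]
The matrices $\alpha$, $R_{21}$, $(R^{-1})_{21}$ are $O(|q|)$, and $\beta$, $R_{12}$, $(R^{-1})_{12}$ are $O(|p|)$. In case {\rm(a)}, $\alpha$ and $\beta$ are symmetric. In case {\rm(b)}, they have real eigenvalues, and $R,\alpha,\beta$ are analytic.
\end{Lemma}
\begin{proof}
Let $\Pi_\pm(U)$ be the Riesz projections for the eigenvalues of $\cA(U)$ near $\pm1$. The matrix $R=\Pi_+(U)\Pi_+(0)+\Pi_-(U)\Pi_-(0)$ satisfies $R(0)=I$ and block diagonalizes $\cA$. If $q=0$, then $a=0$, so $\cA$ is the identity on $\R^n\times\{0\}$. This space is then the range of $\Pi_+$, and $\alpha$, $R_{21}$, $(R^{-1})_{21}$ vanish. The case $p=0$ is similar.

In case (a), the diagonal blocks $\Sigma_\pm$ of $R^T\Sigma R$ symmetrize $\alpha$ and $\beta$. We replace $R$ by $R\,\diag(\Sigma_+^{-1/2},\Sigma_-^{-1/2})$, which preserves the vanishing properties.
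\end{proof}

We will use two theorems of Bronshtein. For the first see \cite{Br1,PR}, and for the second see \cite{Br2,Ka1}. A function is of class $G^{s'}$ on a set if its derivatives of order $m$ are bounded there by $C^{m+1}m!^{s'}$.

\begin{Lemma}\label{roots}
Let a monic polynomial of degree $n$ have only real roots, and let its coefficients be bounded in $C^n$ on a ball of $\R^d$. Then the increasingly ordered roots are Lipschitz on the concentric ball of half the radius. The Lipschitz constant depends only on $n$, $d$, the radius and the $C^n$ bound.
\end{Lemma}

\begin{Lemma}\label{linex}
Let $d\ge2$ and $1<s'<d/(d-1)$. Let $B(t,x)$ be a $d\times d$ matrix with only real eigenvalues. Suppose that $B$ and $g$ are of class $G^{s'}$ on $S_T$, and that $V_0$ is of class $G^{s'}$ on $\R$. Then $V_t=BV_x+g$, $V(0)=V_0$, has a unique solution which is of class $G^{s'}$ on compact subsets of $S_T$.
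\end{Lemma}

In case (b), let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\alpha$. Apply Lemma \ref{roots} to the characteristic polynomial of $\alpha(U)$. Apply it also to that of $\alpha(u,p,q)/|q|$ as a function of $(u,p)$, which is bounded in $C^n$ uniformly in $q\neq0$. This gives
\[
|\lambda_j(U)-\lambda_j(U')|\le C|q-q'|+C|q||U-U'|.
\]
Consequently $\lambda_j=\lambda_j(\bar U(t,x))$ is Lipschitz in $(t,x)$, and
\begin{equation}\label{lip}
|\lambda_j|+|\nabla_{t,x}\lambda_j|\le C\theta h_-\le h_-/4 .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{pf1}
In case (a) let $\Omega=S_T$. In case (b) let $\Omega=S_T\cap\{|x|\le\ell-2t\}$, where $\ell$ is arbitrary. The estimates are uniform in $T$ and $\ell$.

\subsection{Estimates for one family of waves}
\begin{Lemma}\label{trans}
Assume \eqref{bg}, and let $P$ be a smooth solution of $P_\eta-\alpha(\bar U)P_x=G$. Put $P^\sharp=[P]$ in case {\rm(a)} and $P^\sharp=[P]+[P_x]$ in case {\rm(b)}. If $P^\sharp/h_+$ is bounded on $\Omega$, then
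\[
\sup_\Omega\frac{[P]}{h_+}\le C(\cD+\cG),\qquad\text{where}\quad \cD=\sup_{t=0}\frac{P^\sharp}h,\quad\cG=\sup_\Omega\frac{[G]}{h_+h_-}.
\]
The same holds for $Q_\xi-\beta(\bar U)Q_x=G$, with $h_+$ and $h_-$ exchanged.
\end{Lemma}
The second statement follows from the first by the reflection $x\mapsto-x$. We write $\alpha$ for $\alpha(\bar U)$.

\begin{proof}[Proof in case {\rm(a)}]
Fix $x_0$. Let $\zeta$ and $\tilde\zeta$ be fixed smooth, compactly supported functions of $x+t-x_0$, with $\zeta=1$ for $|x+t-x_0|\le1$ and $\tilde\zeta=1$ on the support of $\zeta$. Then
\[
(\partial_\eta-\tilde\zeta\alpha\,\partial_x)(\zeta P)=\zeta G-\zeta_x\alpha P .
\]
The matrix $\tilde\zeta\alpha$ is symmetric, and $\|\tilde\zeta\alpha(t)\|_{W^{1,\infty}}\le C\theta h(x_0-2t)$ is integrable in $t$. By the energy identity, the propagator of the left side is uniformly bounded on $L^2$ and on $H^1$. By interpolation it is uniformly bounded on $H^{\gamma-2}$. Duhamel's formula gives
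\[
\|\zeta P(t)\|_{H^{\gamma-2}(\R)}\le Ch(x_0)\Big(\cD+\cG+\theta\sup_\Omega\frac{[P]}{h_+}\Big).
\]
Divide by $h(x_0)$, take the supremum and absorb the last term.
\end{proof}

\begin{proof}[Proof in case {\rm(b)}]
\emph{Step 1. The quantities to be propagated.} Let $W_i=\alpha^iP$ for $0\le i\le n$. For $i<n$,
\begin{equation}\label{W}
\partial_\eta W_i-\partial_xW_{i+1}=G_i:=\alpha^iG+\big(\partial_\eta(\alpha^i)-\partial_x(\alpha^{i+1})\big)P .
\end{equation}
For a polynomial $r(\lambda)=\sum_{i\le n}r_i\lambda^i$, whose coefficients may depend on $(t,x)$, put
\[
\Lambda_mr=\sum_ir_i\,\partial_x^mW_i .
\]
The coefficients of $r$ are not differentiated here. For $J\subset\{1,\dots,n\}$ let $\chi_J(\lambda)=\prod_{j\in J}(\lambda-\lambda_j)$. The full product is
\[
\chi(\lambda)=\det(\lambda-\alpha)=\lambda^n+\sum_{i<n}c_i\lambda^i,\qquad [c_i]+[\partial_xc_i]\le Ch_-^{n-i}.
\]
Define
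\[
\delta_m=(k_mh_-)^{-1/n}+(m+1)^{1-s},\qquad
z_{m,J}=\frac{\Lambda_m\chi_J}{(h_-\delta_m)^{|J|}h_+},\qquad
\cN=\sup\frac{|z_{m,J}|}{M_m},
\]
where the supremum is over $\Omega$, all $m\ge0$ and all $J$ with $|J|\le n-1$. Taking $J=\emptyset$ gives $[P]\le h_+\cN$, so it suffices to bound $\cN$.

The coefficient of $\lambda^i$ in $\chi_J$ is $O(h_-^{|J|-i})$. Also $\delta_m^{-|J|}\le k_m$, and \eqref{ratio} and Lemma \ref{coef} give
\[
|\partial_x^mW_i|\le Ck_m^{-1}M_m([W_i]+[\partial_xW_i])\le Ck_m^{-1}M_mh_-^iP^\sharp .
\]
Hence $|z_{m,J}|\le CM_mP^\sharp/h_+$. In particular
\begin{equation}\label{init}
\cN<\infty,\qquad |z_{m,J}|\le C\cD M_m\quad\text{at }t=0 .
\end{equation}
Lemma \ref{coef} also gives, on $\Omega$,
\begin{equation}\label{crude}
[W_i]\le Ch_-^ih_+\cN,\qquad[G_i]\le Ch_-^{\max\{i,1\}}h_+(\cN+\cG).
\end{equation}

\emph{Step 2. The full product.} Put $E=h_-^nh_+\cN$. We claim that
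\begin{equation}\label{full}
|\Lambda_m\chi|\le C\delta_m^nM_mE .
\end{equation}
Thus $|z_{m,J}|\le C\cN M_m$ also when $|J|=n$. By the Cayley--Hamilton theorem, $W_n+\sum_{i<n}c_iW_i=0$. Differentiating $m$ times, we get
\begin{equation}\label{CH}
\Lambda_m\chi=-\sum_{l=1}^m\binom ml\Lambda_{m-l}(\partial_x^l\chi).
\end{equation}
By \eqref{crude}, the bound on $[\partial_xc_i]$ and \eqref{ratio},
\begin{equation}\label{easy}
|\Lambda_{m-l}(\partial_x^l\chi)|\le CM_{l-1}M_{m-l}E\le Cl^{-s}M_lM_{m-l}E .
\end{equation}
By \eqref{conv}, the terms of \eqref{CH} with $n\le l\le m-n$ contribute at most $C(m+1)^{n(1-s)}M_mE$. If $l>m-n$, then $l^{-s}\le Ck_m^{-1}$, so these terms contribute at most $Ck_m^{-1}M_mE$. Both contributions are bounded by the right side of \eqref{full}.

It remains to consider $1\le l<n$. We show that, for every $j\ge0$,
\begin{equation}\label{low}
|\Lambda_j(\partial_x^l\chi)|\le C\delta_j^{n-l}M_jE .
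\end{equation}
Fix a point $(t,x)\in\Omega$, and regard $\Lambda_j$ at this point as a fixed linear map on polynomials. If $\delta_j\ge1$, then \eqref{low} follows from \eqref{easy}. Let $\delta_j<1$ and $|y|\le\delta_j$. By \eqref{lip}, the roots at $(t,x+y)$ differ from those at $(t,x)$ by $O(h_-\delta_j)$. Expanding the product, we find
\[
\chi|_{(t,x+y)}-\chi|_{(t,x)}=\sum_{|J|\le n-1}O\big((h_-\delta_j)^{n-|J|}\big)\,\chi_J|_{(t,x)},
\]
with scalar coefficients independent of $\lambda$. By the definition of $\cN$, the value of $\Lambda_j$ on this polynomial is $O(\delta_j^nM_jE)$.

Now expand the left side in $y$ up to degree $n-1$. The coefficient of $\lambda^i$ in the Taylor remainder is $O(\delta_j^nh_-^{n-i})$. By \eqref{crude}, the value of $\Lambda_j$ on the remainder is also $O(\delta_j^nM_jE)$. Therefore
\[
\Big|\sum_{l=1}^{n-1}\frac{y^l}{l!}\Lambda_j(\partial_x^l\chi)\Big|\le C\delta_j^nM_jE\qquad(|y|\le\delta_j).
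\]
Equivalence of norms on polynomials of degree less than $n$ in $y/\delta_j$ gives \eqref{low}.

For $l<n$ we have $\delta_{m-l}\le C\delta_m$ and, by \eqref{ratio},
\[
\binom mlM_{m-l}\le C(m+1)^{l(1-s)}M_m\le C\delta_m^lM_m .
\]
So \eqref{low} with $j=m-l$ bounds the remaining terms of \eqref{CH}, and \eqref{full} is proved.

\emph{Step 3. Integration along characteristics.} Fix $m$ and $J$ with $|J|\le n-1$, and choose $j\notin J$. The vector field $X=\partial_\eta-\lambda_j\partial_x$ is Lipschitz. Its backward integral curves from points of $\Omega$ stay in $\Omega$ until they reach $t=0$. Put $\nu=k_mh_-$ and $\mu=\mu_m(x-t)$. By \eqref{lip}, $|\lambda_j|\mu_m(x+t)\le\frac12(m+1)h_-\le\frac12\mu$. Hence
\begin{equation}\label{XM}
XM_m=K\big((2+\lambda_j)\mu-\lambda_j\mu_m(x+t)\big)M_m\ge K\mu M_m .
\end{equation}
By \eqref{W}, almost everywhere along each integral curve,
\begin{equation}\label{X}
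X(\Lambda_m\chi_J)=\Lambda_{m+1}\chi_{J\cup\{j\}}-\sum_{l\in J}(X\lambda_l)\,\Lambda_m\chi_{J\setminus\{l\}}+\sum_ir_i\,\partial_x^mG_i,
\end{equation}
where $r_i$ are the coefficients of $\chi_J$.

We first consider small $\nu$. If $J\ne\emptyset$, then \eqref{crude} gives $|z_{m,J}|\le C\nu^{|J|/n}\cN M_m$. So there is a constant $\nu_0\in(0,1)$ such that
\begin{equation}\label{half}
|z_{m,J}|\le\tfrac12\cN M_m\qquad\text{if }J\ne\emptyset,\ \nu\le\nu_0 .
\end{equation}
We claim that
\begin{equation}\label{Xz}
|Xz_{m,J}|\le C\mu M_m(\cN+\cG)\qquad\text{if }J=\emptyset\text{ or }\nu\ge\nu_0 .
\end{equation}
If $J=\emptyset$ and $\nu\le\nu_0$, then \eqref{crude} and \eqref{ratio} bound \eqref{X} by $C\nu h_+M_m(\cN+\cG)$. Since $|X\log h_+|\le h_-\le\nu\le\mu$, this gives \eqref{Xz}.

If $\nu\ge\nu_0$, we estimate the first two terms of \eqref{X} by the definition of $\cN$, \eqref{full}, \eqref{ratio} and \eqref{lip}, and the third by \eqref{crude}. The logarithmic derivatives of $h_\pm$ and $\delta_m$ along $X$ are bounded. Thus
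\[
|Xz_{m,J}|\le C\big(\nu\delta_m+\delta_m^{-1}+\delta_m^{-|J|}+1\big)M_m(\cN+\cG).
\]
Here $\nu\delta_m=\nu^\varrho+(m+1)h_-$, and $\delta_m^{-i}\le\nu^{i/n}\le C\nu^\varrho$ for $0\le i\le n-1$. Also $\nu^\varrho\le C\min\{\nu,\nu^\varrho\}$, because $\nu\ge\nu_0$. This proves \eqref{Xz}.

Take a point of $\Omega$ not covered by \eqref{half}. Follow $X$ backward until $t=0$ or, if $J\ne\emptyset$, until $\nu=\nu_0$, whichever comes first. On this arc, \eqref{XM} and \eqref{Xz} give $|Xz_{m,J}|\le CK^{-1}(\cN+\cG)XM_m$. At its initial point \eqref{init} or \eqref{half} applies, and $M_m$ increases along it. Integrating and taking the supremum, we obtain
\[
\cN\le C\cD+\tfrac12\cN+CK^{-1}(\cN+\cG).
\]
We now fix $K$ so that $CK^{-1}\le1/4$. Since $\cN$ is finite, the lemma follows.
\end{proof}

\subsection{Estimates for the linear system}
\begin{Lemma}\label{lin}
Assume \eqref{bg}. Let $u$ be a smooth solution of
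\begin{equation}\label{lineq}
u_{\xi\eta}=a(\bar U)p_x+b(\bar U)q_x+\Phi
\end{equation}
whose data satisfy \eqref{sob} in case {\rm(a)}, or \eqref{gev} in case {\rm(b)}, with some $\eps\ge0$. Suppose that $\|u\|_\Omega<\infty$ and, in case {\rm(b)}, that $\|u_x\|_\Omega<\infty$. Then
\[
\|u\|_\Omega\le C\big(\eps+\|\Phi\|_\Omega^*\big).
\]
\end{Lemma}
\begin{proof}
All matrices are evaluated at $\bar U$. The vector $V=(p_x,q_x)$ satisfies $V_t-(\cA V)_x=(\Phi_x,\Phi_x)$. Let $R_+,R_-$ be the two block columns of $R$, and write $V=R_+P+R_-Q$. By Lemmas \ref{coef} and \ref{block}, $[P]\le Ch_+\|u\|_\Omega$ and $[Q]\le Ch_-\|u\|_\Omega$. Moreover,
\[
R\binom{P_\eta-\alpha P_x}{Q_\xi-\beta Q_x}
=\big((R_+\alpha)_x-\partial_\eta R_+\big)P+\big((R_-\beta)_x-\partial_\xi R_-\big)Q+\binom{\Phi_x}{\Phi_x}.
\]
By Lemma \ref{coef}, the coefficients of $P$ and $Q$ on the right have local norms at most $C\theta h_-$ and $C\theta h_+$. Put $Y=\eps+\theta\|u\|_\Omega+\|\Phi\|^*_\Omega$. Lemma \ref{trans} gives $[P]\le CYh_+$ and $[Q]\le CYh_-$. Since $R_{12}=O(|p|)$ and $R_{21}=O(|q|)$, we deduce, using \eqref{lineq} for the last bound, that
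\[
[p_x]\le CYh_+,\qquad[q_x]\le CYh_-,\qquad[u_{\xi\eta}]\le CYh_+h_- .
\]
Now integrate $p_\eta=q_\xi=u_{\xi\eta}$ and then $u_\xi=p$ along null lines. The weight $h$ is integrable, and in case (b) each $M_m$ is nondecreasing along these lines. So Minkowski's inequality gives $[p]\le CYh_+$, $[q]\le CYh_-$ and $[u]\le CY$. Hence $\|u\|_\Omega\le CY$, and the term $C\theta\|u\|_\Omega$ is absorbed.
\end{proof}

\subsection{Global existence}\label{ge}
\emph{Case} (a). Suppose first that the data are smooth and that $(u_0',u_1)$ has compact support. The system \eqref{first}, together with $u_t=(p+q)/2$, is symmetrizable, and it propagates the relation $u_x=(p-q)/2$. By the classical local theory \cite{Kato,Ma}, its $C^1$ solutions are unique in cones of dependence. It has a local smooth solution, which continues as long as $U$ stays small and $\nabla U$ stays bounded.

The norm $\|u\|_{S_T}$ is finite and continuous in $T$, and it is $O(\eps)$ at $T=0$. As long as it is small, Lemmas \ref{lin} and \ref{coef}, with $\bar u=u$ and $\Phi=f(U)$, give
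\[
\|u\|_{S_T}\le C\big(\eps+\|u\|_{S_T}^2\big).
\]
By continuity the solution is global, and $\|u\|_{S_T}\le C\eps$ for all $T$.

For general data, cut off and mollify $(u_0',u_1)$, keeping the value $u_0(0)$. The new data satisfy \eqref{sob} with $C\eps$ in place of $\eps$. For the corresponding solutions, $U$ is uniformly Lipschitz and $(p_x,q_x)$ is uniformly H\"older continuous in $x$. Along a subsequence $U$ converges locally uniformly. So does $(p_x,q_x)$, by interpolation, and so does $(p_t,q_t)$, by \eqref{first}. The limit is a classical solution. It satisfies \eqref{bound}, where the bound for $u_{\xi\eta}$ comes from \eqref{red}. Uniqueness follows from the local theory.

\medskip
\emph{Case} (b). Choose $1<s'<\min\{s,2n/(2n-1)\}$. Let $\rho\ge0$ be a function of class $G^{s'}$ with integral one, supported in $\{1\le t\le2,\ |x|\le1\}$. For small $\tau>0$ put $\rho_\tau=\tau^{-2}\rho(\cdot/\tau)$. Mollify the data at scale $\tau$ with a compactly supported $G^{s'}$ kernel, so that \eqref{gev} holds with $2\eps$.

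For $t\le0$, let $u^\tau$ be the solution of $u_{\xi\eta}=0$ with these data. For $t\ge0$, let $u^\tau$ solve \eqref{lineq} with the same data and with
\[
\bar u=\rho_\tau*u^\tau,\qquad\Phi=f(\bar U).
\]
We construct $u^\tau$ in steps of length $\tau$, using the fact that $\bar u$ on $\{t\le T+\tau\}$ depends only on $u^\tau$ on $\{t\le T\}$. Extend the norms to $t<0$ by setting $M_m(t,x)=M_m(0,x)$ there. Then $\|u^\tau\|_{\{t\le0\}}\le C_0\eps$ for a large constant $C_0$.

Suppose that $u^\tau$ is defined for $t\le T$ and that $\|u^\tau\|_{\{t\le T\}}\le2C_0\eps$. It is $C^1$ across $t=0$, so derivatives up to order two commute with the convolution. The convolution at $(t,x)$ only involves points of the backward light cone of $(t,x)$, where $M_m$ is at most $M_m(t,x)$. At these points $h_\pm$ change by a factor at most $e^{3\tau}$. Hence
\[
\|\bar u\|_{S_{T+\tau}}\le\theta:=4C_0\eps .
\]
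The functions $\cA(\bar U)$ and $f(\bar U)$ are of class $G^{s'}$ on $S_{T+\tau}$, and $\cA(\bar U)$ has real eigenvalues. Lemma \ref{linex} gives a solution $(p,q)$ of the first order form of \eqref{lineq} on $S_{T+\tau}$, which extends the previous one. Since $p_\eta=q_\xi$, it integrates to a solution $u^\tau$.

As $s'<s$, the norms $\|u^\tau\|_\Omega$ and $\|u^\tau_x\|_\Omega$ are finite for compact $\Omega$. We apply Lemma \ref{lin} and let $\ell\to\infty$. This gives
\[
\|u^\tau\|_{S_{T+\tau}}\le C_0(\eps+\theta^2)\le2C_0\eps
\]
for small $\eps$. By induction, $u^\tau$ is global and satisfies this bound for all times.

By the Arzel\`a--Ascoli theorem, all $x$-derivatives of $U^\tau$ converge locally uniformly along a sequence $\tau\to0$, and $\bar U$ has the same limit as $U^\tau$. The limit solves \eqref{first}, so it is smooth and solves \eqref{eq}--\eqref{data}. Lemma \ref{weights} and \eqref{red} give \eqref{bound} and \eqref{gbound}.

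For uniqueness, let $u$ and $\tilde u$ be smooth solutions with the same data, both satisfying \eqref{bound} and \eqref{gbound}. Use the norms \eqref{M} with $8L$ in place of $2L$. In these norms $u,\tilde u,u_x,\tilde u_x$ are $O(\eps)$. The difference $u-\tilde u$ has zero data and solves \eqref{lineq} with $\bar u=u$ and
\[
\Phi=(a(U)-a(\tilde U))\tilde p_x+(b(U)-b(\tilde U))\tilde q_x+f(U)-f(\tilde U).
\]
Factoring $a,b,f$ as in Lemma \ref{coef}, we get $\|\Phi\|^*_\Omega\le C\eps\|u-\tilde u\|_\Omega$. For small $\eps$, Lemma \ref{lin} gives $u=\tilde u$.

\medskip
\emph{Case} (c). Define $[\phi]$ as in \eqref{M}, but with
\[
M_m=\frac{(2L)^mm!}{(m+1)^2}\exp\Big((m+1)\int_{x-t}^{x+t}h\Big)\le2(4L)^mm! .
\]
Then $M_{m+1}\le C(m+1)M_m$, and
\[
\sum_l\binom ml\frac{M_lM_{m-l}}{M_m}\le2\sum_l\frac{(m+1)^2}{(l+1)^2(m-l+1)^2}\le C .
\]
So $[\phi\psi]\le C[\phi][\psi]$ and $|\partial_x^m(\phi\psi_x)|\le C(m+1)M_m[\phi][\psi]$. Consider the Banach space of $C^1$ functions $u$ on $\{t\ge0\}$ for which all $\partial_x^mU$ are continuous and
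\[
\|u\|_0=\sup\big([u]+[p]/h_++[q]/h_-\big)<\infty .
\]
Let $w(u)$ be the right side of \eqref{red}. If $\|u\|_0,\|\tilde u\|_0\le\theta$ and $\theta$ is small, then the Taylor series of $a,b,f$ and the null condition give
\[
|\partial_x^m(w(u)-w(\tilde u))|\le C\theta\|u-\tilde u\|_0\,(m+1)M_mh_+h_- .
\]
Observe that
\[
2(m+1)M_mh_+h_-=\partial_\eta(h_+M_m)=\partial_\xi(h_-M_m).
\]
Let $\Gamma u$ be the solution of $(\Gamma u)_{\xi\eta}=w(u)$ with the data \eqref{data}. Integration along null lines gives $\|\Gamma u-\Gamma\tilde u\|_0\le C\theta\|u-\tilde u\|_0$ and $\|\Gamma0\|_0\le C\eps$. So $\Gamma$ is a contraction of a ball of radius $O(\eps)$. Its fixed point is a smooth solution satisfying \eqref{bound} and \eqref{gbound}. The same contraction estimate, with $8L$ in place of $2L$, gives uniqueness.

\subsection{Asymptotic behavior}
In all three cases, \eqref{bound} shows that the limits $p_\infty(y)=\lim_{t\to\infty}p(t,y-t)$ and $q_\infty(y)=\lim_{t\to\infty}q(t,y+t)$ exist and are bounded by $C\eps h(y)$. Moreover,
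\begin{align*}
|p(t,y-t)-p_\infty(y)|&\le C\eps^2h(y)\int_{-\infty}^{y-2t}h,\\
|q(t,y+t)-q_\infty(y)|&\le C\eps^2h(y)\int_{y+2t}^\infty h .
\end{align*}
Since $h\in L^2$, both right sides tend to zero in $L^2_y$ by dominated convergence. A function $v$ with $v_\xi=p_\infty(x+t)$ and $v_\eta=q_\infty(x-t)$ is the required free wave. Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{sharp}}\label{pf2}
We will use that a compactly supported function of class $G^{s'}$, $s'<s$, has derivatives bounded by $C_LL^mm!^s$ for every $L>0$.

\subsection{Nonexistence of local solutions}
We reduce (i) and (ii) to classical linear obstructions. The argument for (i) is then Hadamard's; see \cite{Me1} for other nonlinear versions. For constant matrices $N,E$, consider
\begin{equation}\label{ex}
u_{\xi\eta}=N\big(u^1_\eta u_{\xi\xi}-u^1_\xi u_{\xi\eta}\big)+u^1_\eta Eu_\xi,
\end{equation}
where $u^1$ is the first component of $u$. This system satisfies \eqref{null}. Take
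\[
u_0=0,\qquad u_1(x)=\eps'\zeta(x)\big(1+\phi(x/2)\big)e_1 .
\]
Here $\zeta$ and $\phi$ are compactly supported and of class $G^{s'}$ with $1<s'<s$, $\zeta=1$ near $0$, and $\phi(0)=0$. For small $\eps'>0$ these data satisfy \eqref{gev}.

Suppose that a classical solution exists near the origin in $\{t\ge0\}$. Since $u^1=0$ at $t=0$ and $u^1_\eta(0,0)>0$, the functions $\xi$ and $y=u^1$ are local coordinates, in which $\{t\ge0\}$ becomes $\{y\ge0\}$. Write $u_\xi=\eps'Z(\xi,y)$. Then
\[
u_{\xi\eta}=\eps'u^1_\eta Z_y,\qquad u_{\xi\xi}=\eps'(Z_\xi+u^1_\xi Z_y).
\]
So on some rectangle $(-r,r)\times[0,r]$, the $C^1$ function $Z$ satisfies
\begin{equation}\label{Z}
Z_y=NZ_\xi+EZ,\qquad Z(\xi,0)=(1+\phi(\xi))e_1 .
\end{equation}

For (i), let $E=0$, $Ne_1=e_2$, $Ne_2=-e_1$, and $Ne_j=0$ for $j>2$. Then $Z^1+iZ^2$ is holomorphic in $\xi+iy$ and real on $y=0$. By Schwarz reflection, $\phi$ is analytic near $0$. Choosing $\phi$ not analytic at $0$ proves (i).

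For (ii), let $Ne_1=0$ and $Ne_j=e_{j-1}$ for $j\ge2$. Let $Ee_1=e_n$ and $Ee_j=0$ for $j\ge2$. Since $N$ is nilpotent, \eqref{char} equals $(\lambda^2-1)^n$, and the system is hyperbolic. Take $n/(n-1)<s'<s$ and $\phi=\sum_{j\ge1}\phi_j$. Here $\phi_j$ is supported in $I_j=[4^{-j},2\cdot4^{-j}]$, satisfies $|\phi_j^{(m)}|\le2^{-j}m!^{s'}$, and is not of class $G^{n/(n-1)}$. A small multiple of a bump function of an intermediate Gevrey order has these properties.

The function $Z-e^{yE}e_1$ solves the equation in \eqref{Z} with data $\phi e_1$. The only characteristic curves of this equation are the lines $\xi=\text{const}$. By Holmgren's theorem, the function vanishes above the gaps between the intervals $I_j$. So for large $j$, its part $Z_j$ above $I_j$ is a $C^1$ solution on $\R\times[0,r]$ with compact support and data $\phi_je_1$.

For real $k$ with $|k|\ge1$, choose $\omega$ with $\omega^n=(ik)^{n-1}$ and $\operatorname{Re}\omega\ge\frac12|k|^{1-1/n}$. The row vector $\ell$ with entries $\ell_l=(ik/\omega)^{l-1}$ satisfies $\ell(ikN+E)=\omega\ell$. Taking the Fourier transform in $\xi$, we get $\ell\hat Z_j(k,r)=e^{r\omega}\hat\phi_j(k)$. Hence
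\[
|\hat\phi_j(k)|\le C|k|\exp\big(-\tfrac r2|k|^{1-1/n}\big).
\]
Thus $\phi_j$ is of class $G^{n/(n-1)}$, a contradiction. This proves (ii).

\subsection{Nonexistence of global solutions}
For (iii) it suffices to take $n=5$, since free components can be added. For $\zeta\in\R^2$ let
\[
B(\zeta)=\begin{pmatrix}0&\zeta_1&\zeta_2\\ \zeta_1-\zeta_2&0&0\\ \zeta_1+\zeta_2&0&0\end{pmatrix}.
\]
Matrices of this type appear in M\'etivier's linear counterexamples \cite{Me2}. The growth below is a parametric resonance, as in Colombini, De Giorgi and Spagnolo \cite{CDS}. The eigenvalues of $B(\zeta)$ are $0,\pm|\zeta|$. They are simple on the unit circle, so by homogeneity $B$ is uniformly diagonalizable.

Let $u=(v,z)\in\R^3\times\R^2$, put $y=(\arctan v^1,\arctan v^2,\arctan v^3)$, and consider
\begin{equation}\label{ex2}
y_{\xi\eta}=B(z_\eta)y_{\xi\xi},\qquad z_{\xi\eta}=0 .
\end{equation}
With $D=\diag\big((1+(v^i)^2)^{-1}\big)$, the first equation reads
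\[
v_{\xi\eta}=D^{-1}B(z_\eta)D\,v_{\xi\xi}+D^{-1}\big(B(z_\eta)D_\xi-D_\eta\big)v_\xi .
\]
So \eqref{ex2} is a system \eqref{eq} with analytic coefficients which satisfies \eqref{null}, and $A_1=A_3=0$. The matrix $\cA$ is block triangular, with diagonal blocks $(I-A_2)^{-1}(I+A_2)$ and $-I$. Near $U=0$ it therefore has real eigenvalues and is uniformly diagonalizable. Every classical solution has $|y^i|<\pi/2$. We construct small data for which this is impossible for all time.

For $|\zeta|=1$ we have $e^{\pm i\pi B(\zeta)}=I-2B(\zeta)^2$. A computation gives
\[
\mathcal M:=e^{\pm i\pi B(e_2)}e^{\pm i\pi B(e_1)}=\begin{pmatrix}1&0&0\\0&-5&2\\0&2&-1\end{pmatrix}.
\]
This matrix has a real unit eigenvector $e_*$ with eigenvalue $-3-2\sqrt2$, whose modulus exceeds $5$.

Fix $1<s'<s$ and a function $\psi\ge0$ of class $G^{s'}$, supported in $(0,1)$, with $\int\psi=1$. For a large integer $N$ and $k\ge8\pi N$, define $z=z(\eta)$ by
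\[
z'(\eta)=\frac\pi k\sum_{j=1}^{4N}\psi(\eta-j)\,\zeta_j,\qquad z=0\ \text{ for }\eta\le1,
\]
where the vectors $\zeta_j$ run periodically through $e_1,e_2,-e_1,-e_2$. Then $z$ is supported in $[1,4N+1]$ and $|z|\le C/k$. Let $y$ solve
\[
y_\eta=B(z'(\eta))y_\xi,\qquad y=5^{-N}\psi(\xi)\cos(k\xi)\,e_*\ \text{ for }\eta\le1 .
\]
On each slab $j\le\eta\le j+1$ this equation decouples into three scalar transport equations, whose total displacements are $0$ and $\pm\pi/k$. So $y$ is smooth and supported in $-\frac12\le\xi\le\frac32$, and $(y,z)$ solves \eqref{ex2}.

The Fourier transform of $y$ in $\xi$ at the frequency $k$ satisfies
\[
\hat y(k,4N+1)=\mathcal M^{2N}\hat y(k,1),\qquad \hat y(k,1)=5^{-N}\big(\tfrac12+o(1)\big)e_*\quad(N\to\infty).
\]
Hence
\begin{equation}\label{big}
\sup_\xi|y(\xi,4N+1)|\ge c\,5^N,
\end{equation}
and the supremum is attained at a point with $t>0$.

Let $(u_0,u_1)$ be the Cauchy data at $t=0$ of $(\tan y,z)$, with $\tan$ taken componentwise. They are compactly supported. The data of $z$ are supported in $|x|\le10N$. They satisfy \eqref{gev}, with $\eps/2$ in place of $\eps$, if
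\[
k=\max\Big\{8\pi N,\ \frac{C_1}{\eps h(10N)}\Big\}
\]
with $C_1$ large and independent of $N$. By the hypothesis on $h$, we have $N^sh(10N)\to\infty$ along a sequence of integers $N$. Along this sequence $k^{1/s}=o(N)$.

The data of $v$ are those of $\tan\big(5^{-N}\psi(\xi)\cos(k\xi)e_*\big)$, and they are supported in $0\le x\le2$. For every $L'>0$ we have $k^m\le(L')^mm!^s\exp\big(s(k/L')^{1/s}\big)$. The norm $\sup_m\|\partial^m\cdot\|_\infty/((L')^mm!^s)$ is submultiplicative up to a constant, so this function has norm at most $C5^{-N}\exp(Ck^{1/s})$, which tends to zero. Taking $L'<L$, we see that $(u_0,u_1)$ satisfies \eqref{gev} for large $N$ in the sequence.

Suppose that $(\tilde v,\tilde z)$ is a global classical solution with these data, and let $\tilde y=\arctan\tilde v$. Then $\tilde z=z$. The $C^1$ function $Y=\tilde y_\xi-y_\xi$ satisfies $Y_\eta=B(z'(\eta))Y_\xi$ for $t\ge0$ and vanishes at $t=0$. Along its characteristics $|d\xi/d\eta|\le C/k<1$, so $t$ increases with $\eta$. Solving on $\{\eta\le1\}$, then slab by slab, and then on $\{\eta\ge4N+1\}$, we find $Y=0$. Integrating in $\xi$ from $t=0$ gives $\tilde y=y$. For large $N$, \eqref{big} contradicts $|\tilde y^i|<\pi/2$. Theorem \ref{sharp} is proved.

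\end{document}
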